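\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assums}[theo]{Assumptions}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lin}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Am}{\mathbb{A}_{\max}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bD}{\mathbb{D}}
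\newcommand{\LG}{\mathbf{L}^2(\mathcal G)}
\newcommand{\Ld}{\mathbf{L}^2_d(\mathcal G)}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fr}{\mathfrak{r}}

\title[Sharp well-posedness criteria on networks]{Sharp Well-Posedness Criteria for Hyperbolic Systems on Networks with Dynamic Transmission Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the stationary, dynamic or mixed transmission conditions under which a symmetrizable linear hyperbolic system on a finite network is governed by a strongly continuous semigroup. The characteristic speeds may cross, vanish or change sign. More generally, for all $\alpha\ge0$ and $\tau>0$ we characterize well-posedness on $[0,\tau]$ with a loss of $\alpha$ derivatives. The optimal loss never lies strictly between $0$ and $1$. When it is finite, its growth rate in time is determined by the spectrum. For smooth systems of constant rank and multiplicities we compute it exactly.
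\end{abstract}

\maketitle

\section{Introduction}

Let each edge $\me$ of a finite metric graph $\mathcal G$ carry a hyperbolic system
\begin{equation}\label{eq:sys}
\dot u_\me(t,x)=M_\me(x)u_\me'(t,x)+N_\me(x)u_\me(t,x),\qquad t\ge0,\ x\in(0,\ell_\me).
\end{equation}
We ask which couplings in the vertices make the initial value problem well-posed. In the framework of Kramar Fijav\v z, Mugnolo and Nicaise~\cite{KMN}, some vertex values obey algebraic constraints and others obey differential equations. The evolution is then driven by an operator matrix
\[
\bA=\begin{pmatrix}\cA&0\\ B\gamma&C\end{pmatrix}
\]
with coupled domain, where $\cA$ is the operator in~\eqref{eq:sys} and $\gamma$ is the trace. Their main result \cite[Thm.~3.3]{KMN}, which builds on~\cite{KMN1}, concerns systems with a Lipschitz Friedrichs symmetrizer. It shows that $\bA$ generates a semigroup if the $M_\me$ are invertible, the vertex conditions are quasi-dissipative, and a global basis condition holds. These hypotheses are only sufficient: a well-posed Dirac system violating the last one appears in \cite[\S5.5]{KMN}.

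Necessary and sufficient conditions are known for stationary couplings when $M_\me$ is invertible and has a $C^1$ diagonalization \cite{ZGMV,JMZ} or a Lipschitz one~\cite{EK}. They are forms of the uniform Kreiss--Lopatinskii condition~\cite{Kre}. For non-characteristic problems in one space dimension its sufficiency is well understood, see~\cite{IL} and, for dynamic conditions on an interval, \cite{PP}. Singular matrices $M_\me$ are studied in~\cite{ES} within the dissipative theory of Friedrichs systems. It is also known that derivatives can be lost when the uniform condition fails~\cite{Ell}, and that repeated reflections can make the loss grow with time \cite{KOP,Ben}.

In this paper we answer the well-posedness question for all systems with a Lipschitz symmetrizer. Theorem~\ref{thm:gen} states that $\bA$ is a generator \emph{if and only if}
\[
X_\mv=\bigl(Y_\mv\ominus Y^{(d)}_\mv\bigr)\oplus E_\mv^+\qquad\text{at each vertex }\mv .
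\]
Here $X_\mv$ is the space of traces, $Y_\mv$ consists of the admissible ones, $Y^{(d)}_\mv$ of the dynamic ones, and $E^+_\mv$ is spanned by the waves that enter the edges. None of the three hypotheses above is assumed, and no regular diagonalization is needed. The operators $B$ and $C$ do not enter the criterion.

They do matter once the criterion fails, which is the subject of Section~\ref{sec:loss}. Generation is the case $\alpha=0$ of well-posedness on $[0,\tau]$ with a loss of $\alpha$ derivatives. Theorem~\ref{thm:bezout} characterizes this property for every pair $(\alpha,\tau)$ by a divisibility condition on one holomorphic matrix function. We deduce that the optimal loss is either $0$ or at least $1$, that for short times it is determined vertex by vertex, and that its long-time growth rate can be read off the spectrum (Theorem~\ref{thm:struct}). For smooth coefficients we obtain an algebraic formula for the loss (Theorem~\ref{thm:smooth}). It holds for short times in general, and for all times if rank and multiplicities are constant. We are not aware of earlier characterizations of this kind, even for stationary conditions on an interval.

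In Section~\ref{sec:ex} we apply the results to Dirac and shallow water systems, and we show that every loss in $\{0\}\cup[1,\infty]$ occurs.

\section{General setting}\label{sec:setting}

We use the notation of~\cite{KMN} as far as possible. The three sets of assumptions below are in force throughout.

\begin{assums}
The graph $(\mV,\mE)$ is finite; loops and multiple edges are allowed. Each edge $\me$ is identified with an interval $[0,\ell_\me]$, $0<\ell_\me<\infty$, and carries $k_\me\ge1$ unknowns.
\end{assums}

Let $\mE_\mv$ be the set of edge ends at $\mv$, so that a loop is counted twice. We put $\iota_{\mv\me}=-1$ for an end at $0$ and $\iota_{\mv\me}=1$ for an end at $\ell_\me$, as well as $k=\sum_{\me\in\mE} k_\me$ and $k_\mv=\sum_{\me\in\mE_\mv}k_\me$.

\begin{assums}\label{ass:coef}
$M_\me,N_\me,Q_\me$ are complex $k_\me\times k_\me$ matrix functions on $[0,\ell_\me]$ such that
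\begin{enumerate}[(1)]
\item $M_\me$ and $Q_\me$ are Lipschitz continuous and $N_\me\in L^\infty$;
\item for all $x$, the matrix $Q_\me(x)$ is Hermitian positive definite and $Q_\me(x)M_\me(x)$ is Hermitian.
\end{enumerate}
\end{assums}

In contrast to~\cite{KMN}, nothing is assumed about the rank of $M_\me(x)$. The matrix $M_\mv:=\diag(\iota_{\mv\me}M_\me(\mv))_{\me\in\mE_\mv}$ is diagonalizable with real spectrum. Let $E^+_\mv$ and $E^-_\mv$ be the sums of its eigenspaces for positive and negative eigenvalues, respectively, and let
\[
X_\mv:=E^+_\mv\oplus E^-_\mv=\Ran M_\mv,\qquad T_\mv:=\diag\bigl(\iota_{\mv\me}Q_\me(\mv)M_\me(\mv)\bigr)_{\me\in\mE_\mv}.
\]
The spaces $E^\pm_\mv$ are $T_\mv$-orthogonal, and $\pm T_\mv$ is positive definite on $E_\mv^\pm$. We write $\xi=\xi^++\xi^-$ for the corresponding splitting. Dropping an index $\mv$ or $\me$ means taking the direct sum over all vertices or edges.

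On $\LG:=\bigoplus_\me L^2(0,\ell_\me)^{k_\me}$, with inner product $(u,v)=\int_{\mathcal G} Qu\cdot\bar v$, consider the closed operator
\[
\cA u:=(Mu)'+(N-M')u,\qquad D_{\max}:=\{u\in\LG: M_\me u_\me\in H^1\text{ for all }\me\}.
\]
Edgewise smooth functions are dense in $D_{\max}$ for the graph norm. This is Friedrichs' commutator lemma~\cite{Fri}, applied after a partition of unity with one-sided mollifiers near the endpoints. In particular $(M_\me u_\me)(\mv)\in\Ran M_\me(\mv)$, so there is a unique $\gamma_\mv u\in X_\mv$ with
\[
M_\mv\gamma_\mv u=\bigl(\iota_{\mv\me}(M_\me u_\me)(\mv)\bigr)_{\me\in\mE_\mv}.
\]
The trace $\gamma:D_{\max}\to X$ is bounded and onto, and we set $\gamma^\pm u:=(\gamma u)^\pm$. For invertible $M$ we recover the objects of~\cite{KMN}: $D_{\max}$ is the $H^1$-space, $X_\mv=\C^{k_\mv}$ and $\gamma_\mv u=(u_\me(\mv))_{\me\in\mE_\mv}$.

\begin{assums}
For each $\mv$ we are given subspaces $Y^{(d)}_\mv\subset Y_\mv\subset X_\mv$ and linear maps $B_\mv:Y_\mv\to Y_\mv^{(d)}$ and $C_\mv:Y^{(d)}_\mv\to Y^{(d)}_\mv$.
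\end{assums}

Orthogonality in $X_\mv$ refers to the Euclidean product. We extend $B_\mv$ by zero on $X_\mv\ominus Y_\mv$ and put
\[
Y^{(s)}_\mv:=Y_\mv\ominus Y_\mv^{(d)},\qquad W_\mv:=X_\mv\ominus Y_\mv^{(s)}.
\]
Let $P^{(d)}_\mv$ and $K_\mv$ be the orthogonal projectors of $X_\mv$ onto $Y^{(d)}_\mv$ and $W_\mv$. In the Hilbert space $\Ld:=\LG\oplus Y^{(d)}$ we define, for $\fu=(u,\mx)\in D_{\max}\oplus Y^{(d)}$,
\[
\Am\fu:=(\cA u,\;B\gamma u+C\mx),\qquad \bK\fu:=K\gamma u-\mx\in W .
\]
The operator under study is the restriction $\bA$ of $\Am$ to
\[
D(\bA):=\Ker\bK=\{(u,\mx):\gamma_\mv u\in Y_\mv\text{ and }\mx_\mv=P^{(d)}_\mv\gamma_\mv u\text{ for all }\mv\}.
\]
Both $\Am$ and $\bA$ are closed. The vertex weights $Q_\mv$ used in~\cite{KMN} only produce equivalent norms, so we omit them.

\section{Characterization of semigroup generators}\label{sec:gen}

We write $\lambda=\sigma+is$ and always assume $\sigma\ge\omega$, where $\omega\ge1$ is sufficiently large. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\lambda$.

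Let $H$ be an edgewise Lipschitz matrix function such that $H$ and $HM$ are Hermitian. Integration by parts and density give, for $u,v\in D_{\max}$,
\begin{equation}\label{eq:green}
\int_{\mathcal G}\bigl(H\cA u\cdot\bar v+Hu\cdot\overline{\cA v}\bigr)=T_H\gamma u\cdot\overline{\gamma v}+\int_{\mathcal G}N_Hu\cdot\bar v .
\end{equation}
Here $N_H:=HN+N^*H-(HM)'$, and $T_H$ is defined like $T$ with $H$ in place of $Q$. With $H=Q$ and Young's inequality we find $c,c'>0$ such that
\begin{equation}\label{eq:energy}
2\Re(\Am\fu,\fu)+c|\gamma u|^2\le c'\bigl(\|\fu\|^2+|\gamma^+u|^2\bigr).
\end{equation}
The same holds with $\cA$ and $u$ in place of $\Am$ and $\fu$.

Individual eigenvectors of $M$ need not be continuous, so we work with groups of eigenvalues. Near an edge end, take the Riesz projector of $\iota_{\mv\me}M_\me(x)$ for a contour that encloses exactly the positive (resp.\ negative) eigenvalues of $\iota_{\mv\me}M_\me(\mv)$. Multiply it by a smooth nonnegative cut-off with small support that equals $1$ at this end, and sum over all ends. This gives Lipschitz matrix functions $P^+$ (resp.\ $P^-$) that commute with $M$. As the Riesz projectors are $Q$-orthogonal, $QP^\pm$ is Hermitian nonnegative and $QP^\pm M$ is Hermitian. Moreover $P^\pm D_{\max}\subset D_{\max}$, and
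\begin{equation}\label{eq:P}
\gamma P^\pm u=\gamma^\pm u,\qquad \|\cA P^\pm u-P^\pm\cA u\|\lesssim\|u\|.
\end{equation}

\begin{lemma}\label{lem:edge}
\begin{enumerate}[(1)]
\item The restriction $\bA_0$ of $\Am$ to $\{\gamma^+u=0\}$ generates a strongly continuous semigroup.
\item For $\xi\in E^+$ there is a unique $u=D_\lambda\xi\in D_{\max}$ with $\cA u=\lambda u$ and $\gamma^+u=\xi$. It is holomorphic in $\lambda$. With $S(\lambda):=\gamma^-D_\lambda$ we have
\[
\|S(\lambda)\|\lesssim\sigma^{-1},\qquad \|D_\lambda\xi\|\asymp\sigma^{-1/2}|\xi| .
\]
\item There are linear maps $Z_\lambda:X\to D_{\max}$, continuous in $\lambda$, with
\[
\gamma Z_\lambda\eta=\eta,\qquad\|Z_\lambda\eta\|\lesssim\sigma^{-1/2}|\eta|,\qquad\|(\lambda-\cA)Z_\lambda\eta\|\lesssim\sigma^{1/2}|\eta|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction $\cA_0$ of $\cA$ to $\Ker\gamma^+$ is closed, densely defined and quasi-dissipative. Let $v\in D(\cA_0^*)$. Testing with compactly supported functions gives $v\in D_{\max}$ and $\cA_0^*v=-\cA v+Q^{-1}N_Qv$. Then \eqref{eq:green} shows that $\gamma v$ is $T$-orthogonal to $E^-$, that is, $\gamma^-v=0$. By \eqref{eq:green} again, $\cA_0^*$ is quasi-dissipative, so $\cA_0$ is a generator. Now $\bA_0$ is quasi-dissipative by~\eqref{eq:energy}, and the triangular operator $\lambda-\bA_0$ is onto.

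(2) Uniqueness follows from $\lambda\in\rho(\cA_0)$. For any $v$ with $\gamma v=\xi$ the solution is $u=v-R(\lambda,\cA_0)(\lambda-\cA)v$, and \eqref{eq:energy} gives $\sigma\|u\|^2\lesssim|\xi|^2$. For $w\in D(\cA_0)$, \eqref{eq:energy} yields
\[
\sigma\|w\|^2+c|\gamma w|^2\le2\|(\lambda-\cA)w\|\,\|w\|,\quad\text{hence}\quad|\gamma w|\lesssim\sigma^{-1/2}\|(\lambda-\cA)w\|.
\]
Taking $w=P^-u$ and using~\eqref{eq:P}, we obtain $|S(\lambda)\xi|\lesssim\sigma^{-1/2}\|u\|\lesssim\sigma^{-1}|\xi|$. Consequently $T\gamma u\cdot\overline{\gamma u}\gtrsim|\xi|^2$, and \eqref{eq:green} gives $\sigma\|u\|^2\gtrsim|\xi|^2$.

(3) The operator $-\cA$ satisfies our assumptions with $E^+$ and $E^-$ interchanged. By (2) there is $\tilde u$ with $-\cA\tilde u=\bar\lambda\tilde u$, $\gamma^-\tilde u=\eta^-$ and $\|\tilde u\|\lesssim\sigma^{-1/2}|\eta|$. Since $(\lambda-\cA)\tilde u=2\sigma\tilde u$, \eqref{eq:P} shows that $Z_\lambda\eta:=P^+D_\lambda\eta^++P^-\tilde u$ has the required properties.
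\end{proof}

Following Greiner's approach to boundary perturbations~\cite{Gre}, we parametrize $\Ker(\lambda-\Am)$ by
\[
\bD_\lambda\xi:=\bigl(D_\lambda\xi,\;(\lambda-C)^{-1}B\gamma D_\lambda\xi\bigr),\qquad\xi\in E^+,
\]
and introduce the \emph{Lopatinskii matrix} $L(\lambda):=\bK\bD_\lambda:E^+\to W$. Thus
\begin{equation}\label{eq:L}
L(\lambda)=\bigl(K-(\lambda-C)^{-1}B\bigr)\bigl(I+S(\lambda)\bigr)=K|_{E^+}+O(\sigma^{-1}).
\end{equation}

\begin{lemma}\label{lem:res}
We have $\lambda\in\rho(\bA)$ if and only if $L(\lambda)$ is bijective. In that case
\begin{gather}
R(\lambda,\bA)=\bigl(I-\bD_\lambda L(\lambda)^{-1}\bK\bigr)R(\lambda,\bA_0),\label{eq:res}\\
\|L(\lambda)^{-1}\|\lesssim1+\sigma\|R(\lambda,\bA)\|.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
Clearly $\Ker(\lambda-\bA)=\bD_\lambda\Ker L(\lambda)$. If $L(\lambda)$ is bijective, the right-hand side of~\eqref{eq:res} maps into $\Ker\bK$ and is a right inverse of $\lambda-\Am$. Conversely, let $\lambda\in\rho(\bA)$ and $\eta\in W$. Put $\fy:=(Z_\lambda\eta,0)$ and
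\[
\fu:=\fy-R(\lambda,\bA)(\lambda-\Am)\fy .
\]
Then $\fu=\bD_\lambda\xi$ for some $\xi$, and $L(\lambda)\xi=\bK\fy=\eta$. By Lemma~\ref{lem:edge},
\[
\sigma^{-1/2}|\xi|\lesssim\|\fu\|\lesssim\bigl(\sigma^{-1/2}+\sigma^{1/2}\|R(\lambda,\bA)\|\bigr)|\eta| .\qedhere
\]
\end{proof}

\begin{theo}\label{thm:gen}
The following assertions are equivalent.
\begin{enumerate}[(a)]
\item $\bA$ generates a strongly continuous semigroup on $\Ld$.
\item $X_\mv=Y^{(s)}_\mv\oplus E^+_\mv$ for all $\mv\in\mV$, the sum being direct but not necessarily orthogonal.
\item $\bA$ is quasi-$m$-dissipative for some choice of symmetrizers $Q_\me$ as in Assumptions~\ref{ass:coef}.
\item There are $\lambda_n\in\rho(\bA)$ with $\Re\lambda_n\to\infty$ and $\|R(\lambda_n,\bA)\|\to0$.
\end{enumerate}
\end{theo}

\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(d) follow from the Lumer--Phillips and Hille--Yosida theorems. Since $K:X\to W$ is onto with kernel $Y^{(s)}$, (b) says that $K|_{E^+}:E^+\to W$ is bijective. If (d) holds, then $L(\lambda_n)^{-1}K|_{E^+}\to I$ by \eqref{eq:L} and~\eqref{eq:lower}, and (b) follows.

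Assume (b). By \eqref{eq:L} and Lemma~\ref{lem:res}, $\rho(\bA)$ contains a right half-plane, so only quasi-dissipativity has to be shown. We use the classical device of giving a large weight to the waves that leave the edges, cf.~\cite{IL}. For $r>0$, the function $\tilde Q:=Q(I+rP^-)$ is again a symmetrizer, and
\[
T_{\tilde Q}\xi\cdot\bar\xi=T\xi^+\cdot\overline{\xi^+}+(1+r)\,T\xi^-\cdot\overline{\xi^-}.
\]
Let $\xi\in Y$ and $\mx=P^{(d)}\xi$. Then $K\xi^+=\mx-K\xi^-$, so $|\xi^+|\lesssim|\mx|+|\xi^-|$. For $r$ and then $\mu$ large enough we get
\begin{equation}\label{eq:dissip}
T_{\tilde Q}\xi\cdot\bar\xi+2\Re(B\xi\cdot\bar\mx)\le\mu|\mx|^2 .
\end{equation}
Now \eqref{eq:green} with $H=\tilde Q$ gives (c).
\end{proof}

The operator $-\bA$ is of the same form, with $E^+$ and $E^-$ interchanged.

\begin{cor}\label{cor:group}
$\bA$ generates a strongly continuous group if and only if, for every $\mv$, the space $Y_\mv^{(s)}$ is a complement in $X_\mv$ of both $E^+_\mv$ and $E^-_\mv$.
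\end{cor}

\begin{rem}
(1) Let us recover \cite[Thm.~3.3]{KMN}. There $M$ is invertible, so $\dim X=2k$ and $\dim E^+=k$. The dissipativity hypothesis is that
\[
T_\mv+Q_\mv B_\mv+B_\mv^*Q_\mv-\mu P_\mv^{(d)}Q_\mv P^{(d)}_\mv
\]
is nonpositive on $Y_\mv$, for some $\mu\ge0$ and some positive definite $Q_\mv$ on $Y_\mv^{(d)}$. On $Y^{(s)}_\mv$ this form reduces to that of $T_\mv$, whence $Y^{(s)}_\mv\cap E_\mv^+=\{0\}$. Under this hypothesis, therefore, $\bA$ is a generator exactly when
\[
\sum_{\mv\in\mV}\bigl(\dim Y_\mv-\dim Y^{(d)}_\mv\bigr)=k ,
\]
that is, when $\dim W=k$. The basis condition of~\cite{KMN} asks that a certain family of $\dim W$ vectors be a basis of $\C^k$. Only the number of these vectors matters. Conversely, \eqref{eq:dissip} shows that every generator satisfies the dissipativity hypothesis for a suitable symmetrizer.

(2) Conditions that couple different vertices are included: it suffices to merge all vertices into one.
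\end{rem}

\section{Loss of derivatives}\label{sec:loss}

We now measure by how much well-posedness can fail. Let $Jw(t):=\int_0^tw$, let $J^\alpha$ be the Riemann--Liouville integral of order $\alpha\ge0$, and put $g_\alpha(t):=t^\alpha/\Gamma(\alpha+1)$.

\begin{defi}
The problem is \emph{well-posed on $[0,\tau]$ with loss $\alpha$} if for each $\ff\in\Ld$ there is exactly one $\fw\in C([0,\tau];\Ld)$ such that $J\fw$ takes values in $D(\bA)$ and
\begin{equation}\label{eq:int}
\fw=\bA J\fw+g_\alpha\ff .
\end{equation}
We denote by $\nu(\tau)\in[0,\infty]$ the infimum of all such $\alpha\ge0$.
\end{defi}

Formally, $\fw=J^\alpha\fu$ where $\dot\fu=\bA\fu$ and $\fu(0)=\ff$. By the closed graph theorem, the operators $U(t)\ff:=\fw(t)$ are uniformly bounded. They form a local $\alpha$-times integrated semigroup, see \cite{AEK,Mia}. The link between such families and logarithmic regions
\[
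\Omega_{a,b}:=\{\sigma+is:\sigma\ge b+a\log(1+|s|)\},\qquad a\ge0,\ b>\omega,
\]
goes back to \cite{Cha,AEK}. Our task is to keep track of the exact order. For $a,\beta\ge0$ we say that $L$ has \emph{type $(a,\beta)$} if, for some $b$, the matrix $L(\lambda)$ is bijective and $\|L(\lambda)^{-1}\|\lesssim|\lambda|^\beta$ on $\Omega_{a,b}$. Writing $\sigma=a\log(1+|s|)+r$, we have $|\lambda|\le(1+a)(1+|s|)(1+r)$. Hence
\begin{equation}\label{eq:small}
\lim_{b\to\infty}\ \sup_{\lambda\in\Omega_{a,b}}|\lambda|^\alpha e^{-\tau\sigma}=0\qquad\text{if }a\tau\ge\alpha .
\end{equation}

\subsection{The general criterion}
Put $z:=1/\lambda$. Let $\cH$ denote the scalar or matrix functions that are bounded and holomorphic on some right half-plane; thus $L\in\cH$. Through the Laplace transform $h\mapsto\hat h$, each $F\in\cH$ defines a causal operator $F(\partial_t)$. For large $\omega$ it is bounded on $e^{\omega t}L^2(-\infty,\tau)$, and hence on $L^2(0,\tau)$, and it maps $e^{\lambda t}\eta$ to $e^{\lambda t}F(\lambda)\eta$ if $\sigma>\omega$. This calculus is multiplicative and takes $z^\alpha$ to $J^\alpha$. We write
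\[
F\equiv_\tau G\quad\text{if}\quad F-G\in e^{-\tau\lambda}\cH .
\]
By the Paley--Wiener theorem this means that $F(\partial_t)=G(\partial_t)$ on $L^2(0,\tau)$. As $J^\alpha$ is injective, factors $z^\alpha$ can be cancelled in such congruences. We need three classical facts.
\begin{enumerate}
\item[(S)] Every bounded operator on $L^2(0,\tau)$ that commutes with $J$ equals $F(\partial_t)$ for some $F\in\cH$ (Sarason~\cite{Sar}).
\item[(C)] $\int_{\partial\Omega_{a,b}}|\hat h|^2|d\lambda|\lesssim\|h\|^2$ for all $h\in L^2(0,\infty)$. This is Carleson's embedding theorem \cite[Thm.~II.3.9]{Gar}: arc length on a Lipschitz graph over the imaginary axis is a Carleson measure.
\item[(P)] If $w$ is integrable and $\int_0^\tau e^{-\lambda t}w(t)\,dt=O(\lambda^\beta e^{-\tau\lambda})$ as $\lambda\to+\infty$, then $w=0$ on $(0,\tau)$. This follows from \cite[Lemma~4.1.1]{Paz}, applied to $Jw(\tau'-\cdot)$ on $[0,\tau']$ for each $\tau'<\tau$.
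\end{enumerate}

\begin{theo}\label{thm:bezout}
For $\alpha\ge0$ and $\tau>0$ the following are equivalent.
\begin{enumerate}[(a)]
\item The problem is well-posed on $[0,\tau]$ with loss $\alpha$.
\item $\dim W=\dim E^+$, and $LG\equiv_\tau z^\alpha I$ for some $G\in\cH$.
\end{enumerate}
These assertions imply that $L$ has type $(\alpha/\tau,\alpha)$. They hold whenever $L$ has a type $(a,\beta)$ with $\beta+a\tau\le\alpha$.
\end{theo}

\begin{proof}
\emph{Step 1: each of (a) and (b) implies type $(\alpha/\tau,\alpha)$.}
Under (b) we have $LG=z^\alpha(I+O(|\lambda|^\alpha e^{-\tau\sigma}))$, and \eqref{eq:small} applies. Under (a), let $V:=\int_0^\tau e^{-\lambda t}U(t)\,dt$, so that $\|V\|\lesssim\sigma^{-1}$. Integrating by parts and using~\eqref{eq:int}, we see that $V$ maps into $D(\bA)$ and
\begin{equation}\label{eq:V}
(\lambda-\bA)V=\Bigl(z^\alpha-\int_\tau^\infty e^{-\lambda t}g_\alpha'(t)\,dt\Bigr)I-e^{-\tau\lambda}U(\tau)=z^\alpha I+O(e^{-\tau\sigma}).
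\end{equation}
For large $b$ this operator has an inverse of norm $O(|\lambda|^\alpha)$ on $\Omega_{\alpha/\tau,b}$. If $\bA\ff=\lambda\ff$ for such a $\lambda$, then $U(\cdot)\ff=(J^\alpha e^{\lambda\cdot})\ff$ by uniqueness, so $(\lambda-\bA)V\ff=0$ and $\ff=0$. Thus $\lambda\in\rho(\bA)$ and $\|R(\lambda,\bA)\|\lesssim|\lambda|^\alpha/\sigma$. Now use~\eqref{eq:lower}.

\emph{Step 2: reduction of (b) to a trace estimate.}
Suppose that $L$ has some type $(a,\beta)$, with region $\Omega=\Omega_{a,b}$. In particular $\dim W=\dim E^+$. For $h\in C_c^\infty((0,\tau);W)$ define
\[
\fu_h(t)=(u_h(t),\mx_h(t)):=\frac1{2\pi i}\int_{\partial\Omega}e^{\lambda t}z^\alpha\,\bD_\lambda L(\lambda)^{-1}\hat h(\lambda)\,d\lambda,\qquad\xi_h:=\gamma^+u_h .
\]
On $\Omega$ the function $\hat h$ decays faster than any power, and $\bD_\lambda$ is polynomially bounded in the graph norm. On $\partial\Omega$ the factor $e^{\lambda t}$ is polynomially bounded for bounded $t$. So $\fu_h$ is smooth with values in $D(\Am)$. By Cauchy's theorem it vanishes for $t\le0$, and
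\[
\dot\fu_h=\Am\fu_h,\qquad\bK\fu_h=J^\alpha h,\qquad L(\partial_t)\xi_h=J^\alpha h .
\]
For the last identity, note that the integral for $\xi_h$ converges in $e^{\omega t}L^2(-\infty,\tau)$.

We claim that (b) follows from the estimate
\begin{equation}\label{eq:trace}
\|\xi_h\|_{L^2(0,\tau)}\lesssim\|h\|_{L^2(0,\tau)}.
\end{equation}
Indeed, $h\mapsto\xi_h$ then extends to a bounded operator $\mathcal R$ with $L(\partial_t)\mathcal R=J^\alpha$. The operator $L(\partial_t)$ is injective on $L^2(0,\tau;E^+)$: if it annihilates $\xi$, then $L\hat\xi=O(e^{-\tau\lambda})$ as $\lambda\to+\infty$, and (P) applies. Since $L(\partial_t)(\mathcal RJ-J\mathcal R)=0$, it follows that $\mathcal R$ commutes with $J$. By (S), applied to each entry, $\mathcal R=G(\partial_t)$ with $G\in\cH$. This is (b).

\emph{Step 3: type $(a,\beta)$ with $\beta+a\tau\le\alpha$ implies (b).}
In this case $e^{\tau\lambda}z^\alpha L^{-1}$ is bounded on $\partial\Omega$. For $\varphi\in L^2(0,\tau)$ with vector values, (C) gives
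\[
\Bigl|\int_0^\tau\xi_h(\tau-t)\cdot\varphi(t)\,dt\Bigr|\lesssim\int_{\partial\Omega}|\hat h|\,|\hat\varphi|\,|d\lambda|\lesssim\|h\|\,\|\varphi\| ,
\]
which proves~\eqref{eq:trace}.

\emph{Step 4: (a) implies (b).}
By Step 1, Step 2 is available, and we have to prove~\eqref{eq:trace}. We first lift $h$ to the edges by
\[
y(t):=\frac1{2\pi i}\int_{\Re\lambda=\omega}e^{\lambda t}Z_\lambda\hat h(\lambda)\,d\lambda,\qquad\fy:=(y,0),\qquad\fr:=\dot\fy-\Am\fy .
\]
Then $\gamma y=h$ and $\bK\fy=h$. By Lemma~\ref{lem:edge}(3) and Plancherel's theorem, the norms of $\fy$ and $\fr$ in $L^2(0,\tau;\Ld)$ are $O(\|h\|)$. By~\eqref{eq:green}, the derivative of $\|y\|^2$ is then $O(\|h\|^2)$ in $L^1(0,\tau)$. Hence $\sup_{[0,\tau]}\|\fy\|\lesssim\|h\|$.

The function $\fw:=J^\alpha\fy-\fu_h$ is continuous on $[0,\tau]$ with values in $D(\bA)$, and
\[
\fw=\bA J\fw+g_\alpha\fy(0)+g_\alpha*\fr .
\]
The function $U(\cdot)\fy(0)+U*\fr$ solves the same equation, so the two agree by uniqueness. Therefore $\sup_{[0,\tau]}\|\fu_h\|\lesssim\|h\|$.

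Finally, use \eqref{eq:green} with $H=Q(P^+-P^-)$ and $u=v=u_h(t)$. The left-hand side is $\frac d{dt}\int_{\mathcal G} Hu_h\cdot\bar u_h$, and $T_H$ is positive definite on $X$. Integration in $t$ gives $\int_0^\tau|\gamma u_h|^2\lesssim\sup_{[0,\tau]}\|u_h\|^2$, and \eqref{eq:trace} follows.

\emph{Step 5: (b) implies (a).}
If $\fw$ solves \eqref{eq:int} with $\ff=0$, the computation behind~\eqref{eq:V} gives
\[
\int_0^\tau e^{-\lambda t}\fw(t)\,dt=-e^{-\tau\lambda}R(\lambda,\bA)\fw(\tau).
\]
By Step 1 and~\eqref{eq:res}, the resolvent exists and is polynomially bounded for large real $\lambda$. So $\fw=0$ by~(P).

For existence, let $\fv(t):=e^{t\bA_0}\ff$. If $\ff\in D(\bA_0)$, then \eqref{eq:energy} gives $\|\bK\fv\|_{L^2(0,\tau)}\lesssim\|\ff\|$. By density, for each $\ff\in\Ld$ there is $h\in L^2(0,\tau;W)$ with
\[
\fv=\Am J\fv+\ff,\qquad\bK J\fv=Jh .
\]
Next, for $\xi\in C_c^\infty((0,\tau);E^+)$ let $\Phi\xi$ be the inverse Laplace transform of $\bD_\lambda\hat\xi(\lambda)$. It solves $\dot\fu=\Am\fu$ with $\fu(0)=0$, $\gamma^+u=\xi$ and $\bK\fu=L(\partial_t)\xi$. By \eqref{eq:energy} and Gronwall's lemma, $\Phi$ extends to a bounded map from $L^2(0,\tau;E^+)$ to $C([0,\tau];\Ld)$. Since $\Am$ is closed, the extension satisfies
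\[
\Phi\xi=\Am J\Phi\xi,\qquad\bK J\Phi\xi=JL(\partial_t)\xi .
\]
Put $\fw:=J^\alpha\fv-\Phi G(\partial_t)h$. Then $\bK J\fw=0$ by (b), and $\fw$ solves~\eqref{eq:int}.
\end{proof}

\subsection{Short and long times}
Condition (b) shows that $\nu$ is nondecreasing. Let $c_0>0$ bound the moduli of the eigenvalues of all $M_\me(x)$, and put $\tau_0:=\min_\me\ell_\me/c_0$. Let $L_\mv:E^+_\mv\to W_\mv$ be the diagonal blocks of $L$, and define
\begin{align*}
\nu_\mv&:=\inf\{\beta\ge0:L_\mv\text{ has type }(a,\beta)\text{ for some }a\},\\
\varrho&:=\inf\{a\ge0:\Omega_{a,b}\subset\rho(\bA)\text{ for some }b\}.
\end{align*}

\begin{theo}\label{thm:struct}
\begin{enumerate}[(1)]
\item If $\bA$ is a generator, then $\nu\equiv0$. Otherwise $\nu(\tau)\ge1$ for all $\tau>0$.
\item For $\tau\le\tau_0$, condition (b) of Theorem~\ref{thm:bezout} holds for $L$ if and only if it holds for each $L_\mv$. Moreover $\nu(0+)=\max_\mv\nu_\mv$.
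\item If all $\nu_\mv$ are finite, then $\nu(\tau)<\infty$ for all $\tau$, and
\[
\lim_{\tau\to\infty}\frac{\nu(\tau)}\tau=\inf_{\tau>0}\frac{\nu(\tau)}\tau=\varrho .
\]
\end{enumerate}
\end{theo}

\begin{proof}
(1) A generator has unique mild solutions, so $\nu\equiv0$. If $\nu(\tau)<1$ for some $\tau$, Theorem~\ref{thm:bezout} gives $\|L(\lambda)^{-1}\|=o(\lambda)$ as $\lambda\to+\infty$. By~\eqref{eq:L}, $K|_{E^+}$ is then bijective, and Theorem~\ref{thm:gen} applies.

(2) Let $\xi\in E^+$ be supported at one end of an edge $\me$, so that $u=D_\lambda\xi$ is supported on $\me$. Let $\psi$ be the distance to that end in $[0,\ell_\me]$, and take $H=e^{2(\sigma-\omega)\psi/c_0}Q$. Since $N_Q\le2\omega Q$ and $\pm QM\le c_0Q$, we have $N_H\le2\sigma H$. Thus \eqref{eq:green} yields $T_H\gamma u\cdot\overline{\gamma u}\ge0$. The trace of $u$ at the other end lies in $E^-$, so it is $O(e^{-\tau_0\sigma}|\xi|)$. Hence
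\[
L\equiv_{\tau_0}\diag(L_\mv)_{\mv\in\mV}.
\]
If (b) holds for each block, it therefore holds for $L$. If it holds for $L$, the diagonal blocks of $G$ satisfy $L_\mv G_\mv\equiv_\tau z^\alpha I$. Then each $L_\mv(\lambda)$ is onto for large real $\lambda$, and $\dim W=\dim E^+$ forces each block to be square.

By Theorem~\ref{thm:bezout}, $\nu(0+)$ is the infimum of the $\beta$ such that $L$ has type $(a,\beta)$ for some $a$. We may always increase $a$ so that $a\tau_0\ge\beta$. By \eqref{eq:small} and a Neumann series, $L$ and $\diag(L_\mv)$ then admit the same values of $\beta$.

(3) Theorem~\ref{thm:bezout} and Lemma~\ref{lem:res} give $\nu(\tau)\ge\varrho\tau$. By (2), $L$ has some type $(a_1,\beta)$, so $\varrho<\infty$. Fix $a>a'>\varrho$. We may assume $a_1>a$, and we choose $b$ so large that the type estimate holds on $\Omega_{a_1,b}$ and $\Omega_{a',b}\subset\rho(\bA)$. For a suitable constant $c_1$, the function $\phi:=c_1-\log|\det L|$ is positive and harmonic on $\Omega_{a',b}$.

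Put $l:=\log(1+|s|)$ and consider the segment $[b+al,b+a_1l]+is$ for large $|s|$. At its right endpoint $\phi\lesssim l$. The discs of radius $(a-a')l/2$ centred on the segment lie in $\Omega_{a',b}$. Harnack's inequality, applied a number of times independent of $s$, gives $\phi\lesssim l$ on the whole segment. These segments cover $\Omega_{a,b}\setminus\Omega_{a_1,b}$ up to a bounded set. By Cramer's rule, $L$ has type $(a,\beta')$ for some $\beta'$. Theorem~\ref{thm:bezout} now gives $\nu(\tau)\le\beta'+a\tau$ for all $\tau$, and $a>\varrho$ was arbitrary.
\end{proof}

\subsection{Smooth coefficients}
We say that $L$ has an \emph{expansion up to time $\tau$} if there is a finite formal sum
\[
\mathsf L=\sum_{0\le\theta<\tau}e^{-\theta\lambda}\mathsf L_\theta ,
\]
where the $\mathsf L_\theta$ are formal power series in $z$, with the following property. For each $n$, the truncation of $\mathsf L$ to the powers $z^j$ with $j<n$ differs from $L$ by an element of
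\[
\mathcal I_n:=z^n\cH+e^{-\tau\lambda}\cH .
\]
The next proof computes $\mathsf L$ recursively. It adapts the classical asymptotic block diagonalization~\cite{Was} to singular $M$.

\begin{lemma}\label{lem:exp}
\begin{enumerate}[(i)]
\item If $M$ and $N$ are $C^\infty$ near all edge ends, then $L$ has an expansion $\mathsf L=\mathsf L_0$ up to every sufficiently small time. It is block diagonal with respect to the vertices and depends on $M,N$ only through their Taylor series there.
\item If all $M_\me,N_\me$ are $C^\infty$ and each $M_\me$ has constant rank and eigenvalues of constant multiplicity, then $L$ has an expansion up to every time. The delays $\theta$ are finite sums of the travel times $\theta_\mu:=\int_0^{\ell_\me}|\mu(x)|^{-1}dx$, where $\mu$ runs through the nonzero eigenvalues of the $M_\me$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we work on a short interval at an edge end, with the group of eigenvalues that defines $P^-$ there. In case (ii) we work on a whole edge, with one nonzero eigenvalue $\mu$. After a smooth change of basis, $M=\diag(M_1,M_2)$, where $M_1$ corresponds to the chosen eigenvalues. These are nonzero and of one sign, and $M_1(x)$ and $M_2(x)$ have disjoint spectra. The function $u=D_\lambda\xi$ satisfies $(Mu)'=(\lambda+\tilde N)u$ with a smooth $\tilde N$.

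Put $p_0=(I\ \ 0)$ and $\Lambda_0=M_1^{-1}$. For $j\ge1$ we determine smooth $p_j=(0\ \ r_j)$ and $\Lambda_j$ from
\[
p_j+p_{j-1}'M+p_{j-1}\tilde N=\sum_{i=0}^j\Lambda_ip_{j-i}M .
\]
This equation prescribes $\Lambda_jM_1$ and $r_j-M_1^{-1}r_jM_2$ in terms of earlier coefficients. It is uniquely solvable because the spectra are disjoint. With $p=\sum_{j\le n}z^jp_j$ and $\Lambda=\sum_{j\le n}z^j\Lambda_j$, the function $w:=pMu$ satisfies
\[
w'=\lambda\Lambda w+O(|z|^n)\,u .
\]

Label the endpoints of the interval $x_0,x_1$ so that $x_1-x_0$ has the sign opposite to that of the eigenvalues of $M_1$. Let $Q_1$ be the first block of the transformed symmetrizer. Solutions of the homogeneous equation satisfy
\[
(Q_1w\cdot\bar w)'=2\sigma\,Q_1M_1^{-1}w\cdot\bar w+O(|w|^2).
\]
So the propagator over a distance $\delta$ in the direction from $x_0$ to $x_1$ is $O(e^{-\sigma\delta/c_0})$. Let $\Psi(\lambda)$ be the propagator from $x_0$ to $x_1$. As $\|u\|\lesssim|\xi|$, variation of constants gives
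\begin{equation}\label{eq:wkb}
w(x_1)=\Psi(\lambda)w(x_0)+O(|z|^n|\xi|),
\end{equation}
and all terms are holomorphic in $\lambda$. The point $x_1$ is an edge end. The vector $M_1^{-1}w(x_1)$ is the component of $\gamma^-u$ that belongs to the chosen eigenvalues, plus $z$ times a matrix polynomial in $z$ applied to $\gamma u$.

In case (i), $w(x_0)=O(|\lambda||\xi|)$ because $\|Mu\|_{H^1}\lesssim|\lambda||\xi|$. Thus $z\Psi w(x_0)\equiv_\tau0$ for $\tau\le|x_1-x_0|/c_0$. Since $\Psi w(x_0)\in\cH$ by~\eqref{eq:wkb}, we may cancel $z$.

In case (ii), $x_0$ is an edge end too, and $w(x_0)$ is a matrix polynomial in $z$ applied to $\gamma u$. As $\Lambda_0$ is scalar, $\Psi=e^{-\theta_\mu\lambda}\Psi_0(z)$, where $\Psi_0$ is the propagator of $\Lambda_1+z\Lambda_2+\dots+z^{n-1}\Lambda_n$. It is entire in $z$.

Collecting all components of $\gamma^-u$, we obtain in both cases
\[
S-\Xi_n(I+S)\in\mathcal I_n .
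\]
Here $\Xi_n:X\to E^-$ is a finite sum of entire functions of $z$, each multiplied by $z$ or, in case (ii), by some $e^{-\theta_\mu\lambda}$. Its coefficients of order less than $n$ in $z$ do not change when $n$ is increased. High powers of $\Xi_n$ lie in $\mathcal I_n$. By iteration, $S$ agrees modulo $\mathcal I_n$ with a finite section of $\sum_{j\ge1}\Xi_n^j|_{E^+}$. It remains to insert this and $(\lambda-C)^{-1}=\sum_{j\ge1}z^jC^{j-1}$ into~\eqref{eq:L}.
\end{proof}

We call $\mathsf L_0$ \emph{regular} if it is square and $\det\mathsf L_0$ is not the zero series. We calculate with formal Laurent series in $z$ and set $e^{-\theta\lambda}=0$ for $\theta\ge\tau$. If $\mathsf L_0$ is regular, $\mathsf L$ then has the two-sided inverse
\[
\mathsf L^{-1}=\sum_{j\ge0}\bigl(I-\mathsf L_0^{-1}\mathsf L\bigr)^j\mathsf L_0^{-1}=:\sum_{0\le\theta<\tau}e^{-\theta\lambda}\mathsf F_\theta ,
\]
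and both sums are finite. Let $\deg\mathsf F_\theta$ be the highest power of $\lambda$ in $\mathsf F_\theta$, with $\deg0=-\infty$.

\begin{theo}\label{thm:smooth}
Let $L$ have an expansion up to time $\tau$. If $\mathsf L_0$ is not regular, then $\nu\equiv\infty$. If $\mathsf L_0$ is regular, the problem is well-posed on $[0,\tau]$ with loss $\alpha\ge0$ if and only if
\[
\alpha\ge m:=\max_{0\le\theta<\tau}\deg\mathsf F_\theta .
\]
In particular, the optimal loss is then attained and is an integer.
\end{theo}

\begin{proof}
If $\mathsf L_0$ is not regular, then either $L$ is not square, or $\det L(\lambda)=O(\lambda^{-n})$ as $\lambda\to+\infty$ for every $n$. So $L$ has no type, and $\nu\equiv\infty$ by Theorem~\ref{thm:bezout}.

Let $\mathsf L_0$ be regular. We may assume $W\ne\{0\}$, and then $m\ge\deg\mathsf L_0^{-1}\ge0$. Let $G_0\in\cH$ be obtained from $z^m\mathsf L^{-1}$ by dropping all powers $z^j$ with $j>m$. Then $LG_0$ and $G_0L$ differ from $z^mI$ by elements of $\mathcal I_{m+1}$. That is,
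\[
LG_0\equiv_\tau z^m(I+zF),\qquad G_0L\equiv_\tau z^m(I+z\tilde F)\qquad\text{with }F,\tilde F\in\cH .
\]
If $\alpha\ge m$, then $G:=z^{\alpha-m}G_0(I+zF)^{-1}$ satisfies Theorem~\ref{thm:bezout}(b).

Suppose that $LG\equiv_\tau z^\alpha I$ with $\alpha<m$ and $G\in\cH$. Multiplying by $G_0$ and cancelling $z^\alpha$, we get $G_0\equiv_\tau z^{m-\alpha}(I+z\tilde F)G$. Since $J^{m-\alpha}$ is compact on $L^2(0,\tau)$, so is $G_0(\partial_t)$. Modulo compact operators, however, $G_0(\partial_t)$ equals
\[
h\mapsto\sum_{\theta<\tau}f_\theta\,h(\cdot-\theta),
\]
where $f_\theta$ is the coefficient of $\lambda^m$ in $\mathsf F_\theta$. Choose $\eta$ such that some $f_\theta\eta$ is nonzero. The functions $\varepsilon^{-1/2}\mathbf 1_{(0,\varepsilon)}\eta$ tend weakly to zero as $\varepsilon\to0$, while their images eventually have squared norm $\sum_\theta|f_\theta\eta|^2>0$. This contradicts compactness.
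\end{proof}

\begin{rem}\label{rem:const}
Suppose that $M$ is constant and $N=0$ near each edge end. Then $p_j=0$ for $j\ge1$, and the blocks of $\mathsf L_0$ are $(K_\mv-(\lambda-C_\mv)^{-1}B_\mv)|_{E_\mv^+}$. If such a block is square, its determinant times $\det(\lambda-C_\mv)$ is a polynomial in $\lambda$, by the Schur complement formula. Cramer's rule shows that either $\nu\equiv\infty$ or
\[
\nu(0+)\le\max_{\mv\in\mV}\dim Y_\mv^{(d)} .
\]
For such systems a finite nonzero loss can only come from dynamic conditions.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Dirac systems}
As in \cite[\S5.5]{KMN}, let
\[
M_\me=\begin{pmatrix}0&ic\\-ic&0\end{pmatrix},\qquad Y_\mv=\lin\{\mathbf 1\}\oplus\C^{|\mE_\mv|},\qquad Y_\mv^{(d)}=\lin\{\mathbf 1\}\oplus\{0\},
\]
with $c>0$. The first component is thus continuous across $\mv$, and its value there is the dynamic variable. The space $Y^{(s)}_\mv$ consists of the traces with vanishing first components. Both eigenvectors of $M_\me$ have a nonzero first entry. By Corollary~\ref{cor:group}, $\bA$ generates a group on every graph and for \emph{all} $B_\mv$, $C_\mv$ and $N_\me$. In~\cite{KMN} one particular $B_\mv$ is treated, by means of the adjoint operator.

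\subsection{Shallow water with critical points}
Consider the linearized equations for elevation and velocity, with
\[
M_\me=-\begin{pmatrix}V_\me&h_\me\\ g&V_\me\end{pmatrix},\qquad Q_\me=\begin{pmatrix}g&0\\0&h_\me\end{pmatrix},
\]
where $g>0$, and the depth $h_\me>0$ and the velocity $V_\me$ are Lipschitz. The matrix $M_\me$ is singular wherever $V_\me^2=gh_\me$. Place a reservoir in each vertex, so that the common elevation is the dynamic variable. If $V_\me^2<gh_\me$ at all edge ends, $Y_\mv$ and $Y^{(d)}_\mv$ are as in the previous example. Each end contributes one of the vectors $(\sqrt{h_\me},\pm\sqrt g)$ to $E_\mv^+$ and the other to $E^-_\mv$. So $\bA$ generates a group, whatever the set of critical points inside the edges.

\subsection{Integer losses}
On $(0,1)$ consider $\C^d$-valued unknowns with $\dot p=-p'$ and $\dot q=q'$, subject to
\[
\frac d{dt}\bigl(\mathcal Np(t,0)+q(t,0)\bigr)=p(t,0),\qquad q(t,1)=\kappa\,p(t,1).
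\]
Here $\kappa\in\C$ and $\mathcal N$ is the nilpotent Jordan block of size $d$. At $0$ we have $Y_0=\C^{2d}$ and $Y_0^{(d)}=\Ker(\mathcal N\ \ I)^\perp$. The entering waves are $(p(0),q(1))$, and in suitable coordinates on $W$
\[
L(\lambda)=\begin{pmatrix}\mathcal N-zI&e^{-\lambda}I\\-\kappa e^{-\lambda}I&I\end{pmatrix}.
\]
The upper left block of the formal inverse is $-\sum_{j\ge0}\kappa^je^{-2j\lambda}(z-\mathcal N)^{-j-1}$, and $(z-\mathcal N)^{-j-1}$ has degree $j+d$. Apart from a constant term, the other blocks are delayed multiples of this one. Theorem~\ref{thm:smooth} gives
\[
\nu(\tau)=d\quad\text{if }\kappa=0,\qquad\nu(\tau)=d-1+\lceil\tau/2\rceil\quad\text{if }\kappa\ne0 .
\]
So the bound in Remark~\ref{rem:const} is attained. If the right-hand side $p(t,0)$ of the dynamic condition is replaced by $0$, then $\mathsf L_0=\diag(\mathcal N,I)$ and $\nu\equiv\infty$. Unlike generation, the loss therefore depends on $B$.

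\subsection{Fractional losses}
Let $\beta\ge1$ be real, and consider the scalar equations
\[
\dot p=-p',\qquad\dot q=q'+x^{\beta-1}p,\qquad q(t,0)=q(t,1)=0
\]
on $(0,1)$. Solving $\cA u=\lambda u$, we find
\[
L(\lambda)=\begin{pmatrix}\int_0^1e^{-2\lambda x}x^{\beta-1}dx&e^{-\lambda}\\0&1\end{pmatrix}\equiv_2\begin{pmatrix}2^{-\beta}\Gamma(\beta)z^\beta&e^{-\lambda}\\0&1\end{pmatrix}.
\]
Let $\tau\le2$. For $\alpha\ge\beta$, Theorem~\ref{thm:bezout}(b) holds with $G$ equal to $z^\alpha$ times the inverse of the last matrix. It fails for $\alpha<\beta$, since $\|L(\lambda)^{-1}\|\gtrsim\lambda^\beta$ on the real axis. Hence $\nu(\tau)=\beta$.

Together with the previous examples and Theorem~\ref{thm:struct}(1), this shows that the possible values of the optimal loss are exactly $\{0\}\cup[1,\infty]$.

\begin{thebibliography}{99}

\bibitem{AEK} W.~Arendt, O.~El-Mennaoui and V.~Keyantuo, Local integrated semigroups: evolution with jumps of regularity, \emph{J. Math. Anal. Appl.} 186 (1994), 572--595.

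\bibitem{Ben} A.~Benoit, WKB expansions for weakly well-posed hyperbolic boundary value problems in a strip: time depending loss of derivatives, \emph{J. Hyperbolic Differ. Equ.} 18 (2021).

\bibitem{Cha} J.~Chazarain, Probl\`emes de Cauchy abstraits et applications \`a quelques probl\`emes mixtes, \emph{J. Funct. Anal.} 7 (1971), 386--446.

\bibitem{Ell} M.~Eller, Loss of derivatives for hyperbolic boundary problems with constant coefficients, arXiv:1610.00027.

\bibitem{EK} K.-J.~Engel and M.~Kramar Fijav\v z, Flows on metric graphs with general boundary conditions, \emph{J. Math. Anal. Appl.} 513 (2022); arXiv:2110.08553.

\bibitem{ES} M.~Erceg and S.~K.~Soni, Friedrichs systems on an interval, arXiv:2401.11941.

\bibitem{Fri} K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{Gar} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

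\bibitem{Gre} G.~Greiner, Perturbing the boundary conditions of a generator, \emph{Houston J. Math.} 13 (1987), 213--229.

\bibitem{IL} T.~Iguchi and D.~Lannes, Hyperbolic free boundary problems and applications to wave-structure interactions, \emph{Indiana Univ. Math. J.} 70 (2021); arXiv:1806.07704.

\bibitem{JMZ} B.~Jacob, K.~Morris and H.~Zwart, $C_0$-semigroups for hyperbolic partial differential equations on a one-dimensional spatial domain, \emph{J. Evol. Equ.} 15 (2015), 493--502.

\bibitem{KMN1} M.~Kramar Fijav\v z, D.~Mugnolo and S.~Nicaise, Linear hyperbolic systems on networks: well-posedness and qualitative properties, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021), Art.~7.

\bibitem{KMN} M.~Kramar Fijav\v z, D.~Mugnolo and S.~Nicaise, Dynamic transmission conditions for linear hyperbolic systems on networks, arXiv:2007.08298.

\bibitem{Kre} H.-O.~Kreiss, Initial boundary value problems for hyperbolic systems, \emph{Comm. Pure Appl. Math.} 23 (1970), 277--298.

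\bibitem{KOP} H.-O.~Kreiss, O.~E.~Ortiz and N.~A.~Petersson, Initial-boundary value problems for second order systems of partial differential equations, arXiv:1012.1065.

\bibitem{Mia} P.~J.~Miana, Local and global solutions of well-posed integrated Cauchy problems, \emph{Studia Math.} 187 (2008), 219--232.

\bibitem{Paz} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{PP} G.~Peralta and G.~Propst, Well-posedness and regularity of linear hyperbolic systems with dynamic boundary conditions, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 146 (2016), 1047--1080.

\bibitem{Sar} D.~Sarason, Generalized interpolation in $H^\infty$, \emph{Trans. Amer. Math. Soc.} 127 (1967), 179--203.

\bibitem{Was} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\bibitem{ZGMV} H.~Zwart, Y.~Le Gorrec, B.~Maschke and J.~Villegas, Well-posedness and regularity of hyperbolic boundary control systems on a one-dimensional spatial domain, \emph{ESAIM Control Optim. Calc. Var.} 16 (2010), 1077--1093.

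\end{thebibliography}

\end{document}
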